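\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Descents and inverse descents]{Descents and inverse descents in a random permutation: the whole range and the whole descent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercu, Bonnefont, Fredes and Richou proved a sharp large deviation principle for the numbers of descents of a random permutation and of its inverse, at fixed levels. We give a single asymptotic formula for the joint distribution that holds on its entire support, with a uniform relative error of optimal order $1/n$. We then estimate the probability that both descent sets are prescribed, under a condition on the longest run whose order is optimal. This yields the large deviation principle for the quadruplet made of the two numbers of descents and the two major indices, which those authors left open, together with a sharp version. It also shows that the two descent sets are asymptotically independent in total variation.
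\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_n$ be a uniform random permutation of $\{1,\ldots,n\}$. Its number of descents and its major index are
$$
D_n=\sum_{k=1}^{n-1}\rI_{\{\pi_n(k)>\pi_n(k+1)\}}
\qquad\text{and}\qquad
M_n=\sum_{k=1}^{n-1}k\,\rI_{\{\pi_n(k)>\pi_n(k+1)\}},
$$
and $D'_n,M'_n$ denote the same statistics of $\pi_n^{-1}$. The marginal distributions are well understood. By \cite{BMS}, $(D_n/n)$ satisfies a large deviation principle (LDP) with rate function
$$
I(x)=\sup_{t\in\dR}\{xt-L(t)\}\qquad\text{where}\qquad L(t)=\log\Bigl(\frac{e^t-1}{t}\Bigr).
$$
Sharp large deviation principles (SLDP) were obtained for $D_n$ in \cite{BBR} and for $M_n$ in \cite{MN}, and both were extended to any order in \cite{BBFR2}.

At the Gaussian scale, the asymptotic independence of $D_n$ and $D'_n$ is due to Vatutin \cite{Vat} and to Chatterjee and Diaconis \cite{CD}. Bercu, Bonnefont, Fredes and Richou \cite{BBFR} proved an LDP for the couple, with rate function $I(x)+I(y)$; see \cite{GK} for conjugacy invariant permutations. Their main result, which is the sharpest we know of, is an SLDP. If $t_x$ denotes the solution of $L'(t_x)=x$, it says that for fixed $x,y\in\,]1/2,1[$,
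\begin{equation}\label{OLD}
\dP\Bigl(\frac{D_n}{n-1}\ge x,\frac{D'_n}{n-1}\ge y\Bigr)
=\dP\Bigl(\frac{D_n}{n-1}\ge x\Bigr)\dP\Bigl(\frac{D'_n}{n-1}\ge y\Bigr)e^{t_xt_y/2}\bigl[1+o(1)\bigr],
\end{equation}
with analogous formulas in the three other quadrants. They state as an open problem the LDP for $(M_n,M'_n)$ and for $(D_n,M_n,D'_n,M'_n)$.

We improve \eqref{OLD} in two directions. First, we remove every restriction on the levels. We estimate each probability $\dP(D_n=k,D'_n=k')$ with a relative error $O(1/n)$, uniformly in $k$ and $k'$, and we determine where the factor $e^{t_xt_y/2}$ ceases to be correct. Second, we show that this factor is already present when the two descent sets are fully prescribed. This solves the open problem, at the sharp level as well. Earlier work on prescribed pairs of descent sets includes exact formulas \cite{Fou,GZ}, the asymptotics of doubly alternating permutations \cite{StaAlt} and extremal questions \cite{Max}.

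Section \ref{S-EF} introduces the notation and two exact formulas. Our results are stated in Section \ref{S-MR}, and Section \ref{S-C} contains some closing comments. The proofs occupy Sections \ref{S-PN} to \ref{S-PLD}.

\section{Two exact formulas}\label{S-EF}

Throughout, $N=n+1$. For $1\le i,j\le n$, let
$$
A_n(i,j)=n!\,\dP(D_n=i-1,D'_n=j-1)\qquad\text{and}\qquad A_n(i)=n!\,\dP(D_n=i-1).
$$
Let $B_n(i,\ell)$ be the coefficient of $z^{i\ell-1}$ in $(1+z+\cdots+z^{\ell-1})^N$, with $B_n(i,0)=0$. Put
$$
F(x)=\frac1{n!}\sum_{a=0}^N(-1)^a\binom Na(x-a)_+^n\qquad\text{and}\qquad F_*(x)=\frac{x_+^n}{n!}.
$$
Thus $F$ is the density of a sum of $N$ independent uniform variables on $[0,1]$, and it is classical that $A_n(i)=n!F(i)$. With the unsigned Stirling numbers of the first kind, define
$$
c_{n,k}={n\brack n-k}\Bigl(\frac{(n-k)!}{n!}\Bigr)^2\qquad\text{and}\qquad S_n(z)=\sum_{k=0}^{n-1}c_{n,k}z^k.
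$$
We have $c_{n,k}\le 1/k!$ by \cite[Lemma 6.2]{BBFR}. The first identity below is a coefficientwise form of \cite[Lemma 6.1]{BBFR} and \cite[Theorem 3.9]{GZ}. The interpretation of $B_n$ is known from the theory of carries and shuffles \cite{DF}.

\begin{prop}\label{P-EX1}
The number of sequences in $\{1,\ldots,\ell\}^n$ with $i-1$ descents is $B_n(i,\ell)$. Moreover,
$$
\frac{A_n(i,j)}{n!}=\sum_{k=0}^{n-1}c_{n,k}F^{(k)}(i)F^{(k)}(j),\qquad
\frac{B_n(i,j)}{n!}=\sum_{k=0}^{n-1}c_{n,k}F^{(k)}(i)F_*^{(k)}(j).
$$
\end{prop}

The \emph{descent word} $W_n\in\{-1,1\}^{n-1}$ of $\pi_n$ has the letter $1$ at descents and $-1$ at ascents. We write $W'_n$ for the descent word of $\pi_n^{-1}$. For a word $w$ of any length $m-1$, let $p(w)=\dP(W_m=w)$. If $J$ is a set of positions, $w\setminus J$ is the shorter word obtained by deleting them. For words of length $n-1$, we set
$$
\rho_J(w)=\frac{p(w\setminus J)}{p(w)},\qquad
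\theta(w)=\frac1n\sum_{i=1}^{n-1}w_i\rho_i(w),\qquad
\Delta_n(w,w')=\frac{\dP(W_n=w,W'_n=w')}{p(w)p(w')},
$$
where $\rho_i=\rho_{\{i\}}$. Joining $i$ to $i+1$ for each $i\in J$ divides $\{1,\ldots,n\}$ into $n-|J|$ intervals, whose sizes form a partition $\lambda(J)$ of $n$. For a partition $\lambda$ of $n$ with $m_a$ parts equal to $a$, put
$$
\chi_\lambda(w)=\sum_{J:\lambda(J)=\lambda}\rho_J(w)\prod_{i\in J}w_i
\qquad\text{and}\qquad
\omega_\lambda=\frac1{n!}\prod_{a\ge1}\frac{m_a!}{a^{m_a}}.
$$
The next formula combines Foulkes' theorem \cite{Fou} with a power sum expansion of ribbons that goes back, in another notation, to \cite{NSym}.

\begin{prop}\label{P-EX2}
For all $w,w'$, we have $\Delta_n(w,w')=\sum_{\lambda}\omega_\lambda\chi_\lambda(w)\chi_\lambda(w')$.
\end{prop}

\section{Main results}\label{S-MR}

For $1\le i,j\le n$, write $t=t_{i/N}$ and $s=t_{j/N}$. Inversion and reversal of permutations give $A_n(i,j)=A_n(j,i)=A_n(N-i,N-j)$. Hence there is no loss of generality in assuming that $j\le\min(i,N-i)$, and the following theorem covers all pairs $(i,j)$.

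\begin{thm}\label{T-ALL}
As $n\to\infty$, uniformly in all $i,j$ such that $1\le j\le\min(i,N-i)$,
\begin{equation}\label{ALL}
A_n(i,j)=\frac{A_n(j)B_n(i,j)}{j^n}\exp\Bigl(\frac t2\Bigl(s+\frac Nj\Bigr)\Bigr)\Bigl[1+O\Bigl(\frac1n\Bigr)\Bigr].
\end{equation}
\end{thm}

Both sides of \eqref{ALL} vanish exactly when $j(N-i)<n$. The error is optimal: for $i=j=N/2$ the bracket equals $1+6/n+o(1/n)$. Since the estimate is uniform and its terms are nonnegative, it can be summed over any set of pairs, in particular over any tail event. The two factors $A_n(j)$ and $B_n(i,j)$ are one-dimensional, and the saddlepoint method of Daniels \cite{Dan} makes them explicit everywhere.

\begin{prop}\label{P-FACT}
Uniformly in $1\le j\le n$,
$$
\frac{A_n(j)}{n!}=\frac{\exp(-NI(j/N))}{\sqrt{2\pi NL''(s)}}\Bigl[1+O\Bigl(\frac1n\Bigr)\Bigr].
$$
We have $B_n(i,1)=\rI_{\{i=1\}}$. For $j\ge2$, let $m=\min(ij-1,j(N-i)-n)$. If $0\le m\le\sqrt n$, then $B_n(i,j)=(N^m/m!)[1+O(m^2/n)]$. If $m\ge1$, let $L_j(u)=\log\sum_{k=0}^{j-1}e^{uk}$ and let $u$ solve $NL_j'(u)=m$. Then, uniformly,
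$$
B_n(i,j)=\frac{\exp(NL_j(u)-um)}{\sqrt{2\pi NL_j''(u)}}\Bigl[1+O\Bigl(\frac1m+\frac1n\Bigr)\Bigr].
$$
\end{prop}

Away from the boundary we can be more precise. Let $\br t=1+|t|$ and $\tau=\br t\br s$.

\begin{thm}\label{T-BULK}
There is $c_0>0$ such that, uniformly in all $i,j$ with $\tau\le c_0\sqrt n$,
$$
\frac{\dP(D_n=i-1,D'_n=j-1)}{\dP(D_n=i-1)\dP(D'_n=j-1)}
=e^{ts/2}\Bigl[1+\frac{d(t,s)}n+O\Bigl(\frac{\tau^3}{n^{3/2}}\Bigr)\Bigr],
$$
where
\begin{equation}\label{DEFD}
d(t,s)=\frac{t^2s^2}{12}-\frac{ts}2+\frac{sL'''(t)}{4L''(t)^2}-\frac{s^2}{8L''(t)}+\frac{tL'''(s)}{4L''(s)^2}-\frac{t^2}{8L''(s)}.
\end{equation}
\end{thm}

\begin{rem}
We have $t^2\le1/L''(t)\asymp\br t^2$ and $L'''(t)/L''(t)^2=O(\br t)$. Hence $d=O(\tau^2)$, and $d\le-c\tau^2$ for large $\tau$, with $c>0$. The factor $e^{ts/2}$ is therefore correct when $\tau=o(\sqrt n)$, and it is incorrect when $\tau\sim\delta\sqrt n$ for any small fixed $\delta>0$.
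\end{rem}

We now turn to descent words. The \emph{runs} of a word are its maximal blocks of equal letters.

\begin{thm}\label{T-WORD}
Let $K\ge1$. Assume that, for each of the words $w,w'\in\{-1,1\}^{n-1}$, the sum of the squared run lengths is at most $Kn$. Assume also that the length $R$ of the longest run of the two words is at most $\sqrt n/10$. Then $|\theta(w)|,|\theta(w')|\le2K$ and
$$
\dP(W_n=w,W'_n=w')=p(w)p(w')\exp\Bigl(\frac{\theta(w)\theta(w')}2\Bigr)\Bigl[1+O_K\Bigl(\frac{R^2}n\Bigr)\Bigr].
$$
\end{thm}

\begin{rem}
The order $\sqrt n$ is optimal. Let $w$ consist of $r=\lceil3\sqrt n\rceil$ ascents followed by an alternating word $v$ that starts with a descent. The squared run lengths sum to $O(n)$, and $p(w)\le p(v)/r!$. Count only the permutations that fix $1,\ldots,r$, and apply the theorem to $(v,v)$. For large $n$, this gives $\Delta_n(w,w)\ge r!^2/(2n^r)$, which tends to infinity.
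\end{rem}

For a Lipschitz function $f$ on $[0,1]$, put
$$
H_f(w)=\sum_{i:w_i=1}f(i/n),\qquad Z_n(f)=\dE\bigl[e^{H_f(W_n)}\bigr],\qquad \bar f=\int_0^1f(u)\,du.
$$
We say that a sequence of nonempty sets $E_n\subset\{-1,1\}^{n-1}$ is \emph{adapted to $f$} if the Chernoff bound is accurate up to a power of $n$, that is, if for some $\alpha$ and all large $n$,
\begin{equation}\label{ADAPT}
\dP(W_n\in E_n)\ge n^{-\alpha}Z_n(f)\exp\Bigl(-\min_{E_n}H_f\Bigr).
\end{equation}

\begin{thm}\label{T-TRANS}
Let $f,g$ be Lipschitz and $\eps>0$. Then
\begin{equation}\label{LAPL}
\dE\bigl[e^{H_f(W_n)+H_g(W'_n)}\bigr]=Z_n(f)Z_n(g)\,e^{\bar f\bar g/2}\bigl[1+O(n^{-1/2+\eps})\bigr].
\end{equation}
If $(E_n)$ is adapted to $f$ and $(E'_n)$ is adapted to $g$, then
\begin{equation}\label{TRANS}
\dP(W_n\in E_n,W'_n\in E'_n)=\dP(W_n\in E_n)\dP(W'_n\in E'_n)\,e^{\bar f\bar g/2}\bigl[1+O(n^{-1/2+\eps})\bigr].
\end{equation}
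Moreover, the total variation distance between the law of $(W_n,W'_n)$ and the product of its marginals is $O(n^{-1+\eps})$.
\end{thm}

Our last result answers the question of \cite[Section 5]{BBFR}. Let
$$
\Lambda(a,b)=\int_0^1L(a+bu)\,du,
$$
and let $\Lambda^*$ be its Legendre transform.

\begin{cor}\label{C-QUAD}
The quadruplet $(D_n/n,M_n/n^2,D'_n/n,M'_n/n^2)$ satisfies an LDP with speed $n$ and good rate function $\Lambda^*(x,u)+\Lambda^*(y,v)$. Moreover, fix $a,b,a',b'\in\dR$, and let $(x_n,u_n)=n\nabla\Lambda(a,b)+O(1)$ and $(y_n,v_n)=n\nabla\Lambda(a',b')+O(1)$. The events
$$
E=\{aD_n\ge ax_n,\ bM_n\ge bnu_n\},\qquad E'=\{a'D'_n\ge a'y_n,\ b'M'_n\ge b'nv_n\}
$$
satisfy, for every $\eps>0$,
$$
\dP(E\cap E')=\dP(E)\dP(E')\exp\Bigl(\frac12\Bigl(a+\frac b2\Bigr)\Bigl(a'+\frac{b'}2\Bigr)\Bigr)\bigl[1+O(n^{-1/2+\eps})\bigr].
$$
\end{cor}

The case $b=b'=0$ is \eqref{OLD} in all four quadrants, with a rate. The case $a=a'=0$, together with the marginal SLDP of \cite{MN,BBFR2}, is the SLDP for the two major indices. Its dependence factor is $e^{bb'/8}$.

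\section{Conclusion}\label{S-C}

For the numbers of descents, no part of the range is left out. For descent words, the hypotheses of Theorem \ref{T-WORD} resemble those that govern the probability that a random multigraph is simple \cite{Jan}. We have no formula for runs of length $\sqrt n$ or more, and we do not claim that the error terms of Theorem \ref{T-TRANS} are optimal.

\section{Proofs of the results on the numbers of descents}\label{S-PN}

In this section, $C$ and $c$ are positive absolute constants that may change from line to line, and $n$ is large.

\subsection{Proof of Proposition \ref{P-EX1}}
The identity of Carlitz, Roselle and Scoville \cite{CRS}, see also \cite{Pet}, states that for all integers $k,\ell\ge0$,
$$
b(k,\ell):=\binom{k\ell+n-1}n=\sum_{i,j}A_n(i,j)\binom{n+k-i}n\binom{n+\ell-j}n.
$$
A relation $v(k)=\sum_iu(i)\binom{n+k-i}n$ is inverted by $u(i)=\sum_{a\le i}(-1)^a\binom Nav(i-a)$. Since $b(k,\ell)$ is the coefficient of $z^{k\ell-1}$ in $(1-z)^{-N}$, inversion in the first variable gives
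\begin{equation}\label{WORP}
B_n(i,\ell)=\sum_jA_n(i,j)\binom{n+\ell-j}n,\qquad b(k,\ell)=\sum_iB_n(i,\ell)\binom{n+k-i}n.
\end{equation}
Ranking the entries of a sequence, with ties broken from left to right, preserves its descents. A permutation with $j-1$ inverse descents arises in this way from $\binom{n+\ell-j}n$ sequences in $\{1,\ldots,\ell\}^n$. This proves the first claim. For the two identities, write $n!\,b(k,\ell)=\sum_{m=1}^n{n\brack m}k^m\ell^m$, invert in one or both variables, and use
$$
\sum_a(-1)^a\binom Na(i-a)_+^m=m!F^{(n-m)}(i),\qquad j^m=m!F_*^{(n-m)}(j).\eqno\qed
$$

\subsection{Some preliminary results}
We treat two settings at once. Either $(\Phi,\cL)=(F,L)$ and $t\in\dR$, or $(\Phi,\cL)=(F_*,L_*)$ with $L_*(t)=-\log(-t)$ and $t\le-2$. In both cases, $\widetilde\Phi(y)=e^{ty-N\cL(t)}\Phi(y)$ is the density of a sum of $N$ independent variables with density $e^{tu-\cL(t)}$, on $[0,1]$ or on $\dR_+$ respectively. Let $x=N\cL'(t)$ be its mean and $\mu_a=\widetilde\Phi^{(a)}(x)/\widetilde\Phi(x)$.

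\begin{lem}\label{L-ONE}
Uniformly in $t$, we have $\widetilde\Phi(x)=(2\pi N\cL''(t))^{-1/2}[1+O(1/n)]$,
$$
\mu_1=-\frac{\cL'''(t)}{2n\cL''(t)^2}+O\Bigl(\frac{\br t}{n^{3/2}}\Bigr),\qquad
\mu_2=-\frac1{n\cL''(t)}+O\Bigl(\frac{\br t^2}{n^{3/2}}\Bigr),
$$
and $|\mu_a|\le\sqrt{a!}\,(C\br t/\sqrt n)^a$ for $0\le a\le n-1$.
\end{lem}

\begin{proof}
Center one summand and multiply it by $\br t$. The resulting density is monotone on its support, at most $C$, and at least $c$ on an interval of length $1$. It has exponential tails, uniformly in $t$. Hence its cumulants $\kappa_q=\br t^q\cL^{(q)}(t)$ are bounded for each $q\ge2$, and $\kappa_2\ge c$. Its characteristic function satisfies $|\varphi(v)|\le C/|v|$ by integration by parts, and $|\varphi(v)|\le1-c+c|2\sin(v/2)/v|$. Therefore
\begin{equation}\label{CHAR}
|\varphi(v)|\le(1+cv^2)^{-1/2}\qquad\text{for all }v\in\dR.
\end{equation}
By Fourier inversion, for $a\le n-1$,
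$$
\widetilde\Phi^{(a)}(x)=\frac{\br t^{a+1}}{2\pi}\int_\dR(-\mathrm iv)^a\varphi(v)^N\,dv.
$$
For $a\le2$, the region $|v|>N^{-2/5}$ contributes $O(\exp(-cN^{1/5}))$ to the integral. On its complement,
$$
\varphi(v)^N=e^{-N\kappa_2v^2/2}\bigl[1-\mathrm iN\kappa_3v^3/6+O(Nv^4+N^2v^6)\bigr].
$$
Gaussian integration gives the three expansions. For general $a$, \eqref{CHAR} bounds the integral by the beta integral $c^{-(a+1)/2}\mathrm B(\frac{a+1}2,\frac{N-a-1}2)$. This is at most $\sqrt{a!}\,(C/\sqrt N)^{a+1}$, by Stirling's formula if $a\le N/2$, and because $\mathrm B\le\pi$ otherwise.
\end{proof}

\begin{lem}\label{L-S}
For all complex $z$, we have $|S_n(z)|\le C\exp(\Re z/2+C|z|^2/n)$. If $|z|\le2\sqrt n$, then
$$
S_n(z)=e^{z/2}\Bigl[1+\frac1n\Bigl(\frac{z^2}{12}-\frac z2\Bigr)+O\Bigl(\frac{\br z^3}{n^{3/2}}\Bigr)\Bigr].
$$
\end{lem}

\begin{proof}
Let $G,G'$ be independent Gamma variables of shape $N$. As $\dE[G^{-k}]=(n-k)!/n!$,
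$$
S_n(z)=\dE[\Pi]\qquad\text{where}\qquad\Pi=\prod_{r=1}^{n-1}\Bigl(1+\frac{rz}{GG'}\Bigr).
$$
Let $\Omega=\{|G-n|\le n/2,\,|G'-n|\le n/2\}$. Weighting by $(GG')^{-k}$ turns $G,G'$ into Gamma variables of shape $N-k$. For these, $\Omega^c$ has probability at most $Ce^{k-cn}$: this is the Chernoff bound if $k\le n/4$, and it is trivial otherwise. Expanding $\Pi$ and using $c_{n,k}\le1/k!$, we get $\dE[|\Pi|;\Omega^c]\le Ce^{e|z|-cn}$. This is absorbed in both claims.

Set $\xi=n(n-1)/(GG')-1$. Then $\dE[\xi]=-1/n$ and $\dE[\xi^2]=2/n$, and restriction to $\Omega$ changes these values by $O(e^{-cn})$. Also $\dP(\Omega,|\xi|>u)\le Ce^{-cnu^2}$. Since $|1+h|\le\exp(\Re h+|h|^2/2)$ for complex $h$, we have on $\Omega$
$$
|\Pi|\le\exp\bigl((1+\xi)\Re z/2+C|z|^2/n\bigr),
$$
and the first claim follows. If $|z|\le2\sqrt n$, then $\Pi=e^{z/2+\zeta}$ on $\Omega$, where
$$
\zeta=\frac{z\xi}2-\frac{z^2}{6n}+O\Bigl(\frac{|z|^2|\xi|}n+\frac{\br z^3}{n^2}\Bigr).
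$$
Up to errors $O(\br z^3n^{-3/2})$, the expectations on $\Omega$ of $\zeta$, $\zeta^2/2$ and $|\zeta|^3e^{|\zeta|}$ are respectively $-z/(2n)-z^2/(6n)$, $z^2/(4n)$ and $0$. This proves the second claim.
\end{proof}

Cauchy's formula, on circles of radius $k$ and $1$ respectively, now gives for real $|z|\le\sqrt n$
\begin{equation}\label{DERS}
|S_n^{(k)}(z)|\le C^{k+1}e^{z/2}\quad(k\le n),\qquad
S_n^{(k)}(z)=\frac{e^{z/2}}{2^k}\Bigl[1+O\Bigl(\frac{\br z^2}n\Bigr)\Bigr]\quad(k=1,2).
\end{equation}

\subsection{Proof of Theorem \ref{T-BULK}}
Let $\mu_a$ and $\mu'_b$ be the quantities of Lemma \ref{L-ONE} at $t$ and at $s$. Leibniz's rule gives $F^{(k)}(i)/F(i)=\sum_a\binom ka(-t)^{k-a}\mu_a$. By Proposition \ref{P-EX1}, the ratio to be estimated is thus $\sum_{0\le a,b<n}T_{a,b}$, where
$$
T_{a,b}=(-1)^{a+b}\mu_a\mu'_b\frac{\partial_t^a\partial_s^b[S_n(ts)]}{a!\,b!}
=(-1)^{a+b}\mu_a\mu'_b\sum_{q\le\min(a,b)}\frac{s^{a-q}t^{b-q}S_n^{(a+b-q)}(ts)}{(a-q)!\,(b-q)!\,q!}.
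$$
We have
$$
\sum_q\frac{\sqrt{a!\,b!}}{(a-q)!\,(b-q)!\,q!}\le\sum_q\sqrt{\binom aq\binom bq}\le2^{(a+b)/2}.
$$
Lemma \ref{L-ONE} and \eqref{DERS} therefore give $|T_{a,b}|\le Ce^{ts/2}(C\tau/\sqrt n)^{a+b}$. If $c_0$ is small, the terms with $a+b\ge3$ sum to $O(e^{ts/2}\tau^3n^{-3/2})$. The same bound holds for $T_{1,1}$, because $\mu_1\mu'_1=O(\tau/n^2)$. The remaining terms are
$$
T_{0,0}=S_n(ts),\qquad T_{1,0}=-sS_n'(ts)\mu_1,\qquad T_{2,0}=\tfrac12s^2S_n''(ts)\mu_2,
$$
and the symmetric terms $T_{0,1},T_{0,2}$. Inserting the expansions of Lemmas \ref{L-ONE} and \ref{L-S} and \eqref{DERS} yields \eqref{DEFD}. \qed

\medskip
For $j\le N/2$, the same proof applies to the second identity of Proposition \ref{P-EX1}, with $(F_*,L_*)$ in the second variable. Let $s_*=-N/j$ and $\tau_*=\br t\br{s_*}$. If $\tau_*\le c_0\sqrt n$, we obtain
\begin{equation}\label{BULKB}
\frac{B_n(i,j)}{j^nF(i)}=e^{ts_*/2}\Bigl[1+\frac{d_*(t,s_*)}n+O\Bigl(\frac{\tau_*^3}{n^{3/2}}\Bigr)\Bigr],
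\end{equation}
where $d_*$ is \eqref{DEFD} with $L_*$ in place of $L$ in the last two terms.

\subsection{Proof of Theorem \ref{T-ALL}}
The assumption on $(i,j)$ means that $s\le0$ and $|t|\le|s|$. For $s<0$, we have $L(s)=L_*(s)+\log(1-e^s)$ and
$$
\frac1{|s_*|}=L'(s)=\frac1{|s|}-\frac1{e^{|s|}-1}.
$$
Hence $|s|\le|s_*|$, and $s-s_*=O(s^2e^s)$ for $s\le-1$.

\smallskip\noindent
\emph{Case 1: $j\ge n^{0.95}$.} Here $\tau\le\tau_*\le Cn^{0.1}$. Dividing the formula of Theorem \ref{T-BULK} by \eqref{BULKB} gives
$$
\frac{A_n(i,j)\,j^n}{A_n(j)B_n(i,j)}=e^{t(s-s_*)/2}\Bigl[1+\frac{d(t,s)-d_*(t,s_*)}n+O(n^{-1.2})\Bigr].
$$
For $-1\le s\le0$, both $d$ and $d_*$ are bounded. For $s\le-1$, the second and third derivatives of $L$ and $L_*$ differ by $O(e^s)$. Since $|t|\le|s|$, it follows that $d-d_*=O(|s|^Ce^s)=O(1)$. This proves \eqref{ALL}. For $i=j=N/2$, we have $d=0$ and $d_*=-6$, which gives the bracket announced after the theorem.

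\smallskip\noindent
\emph{Case 2: $j<n^{0.95}$.} Now $|s|\ge cn^{0.05}$, so the exponential in \eqref{ALL} is $1+O(1/n)$. For $m\ge1$, we have $\binom{n+m}n\le N\binom{n+m-1}n$. Consequently, if $v(\ell)=\sum_ju(j)\binom{n+\ell-j}n$ with $u\ge0$, then
\begin{equation}\label{SAND}
v(\ell)-Nv(\ell-1)\le u(\ell)\le v(\ell).
\end{equation}
Applied to Worpitzky's identity $\ell^n=\sum_jA_n(j)\binom{n+\ell-j}n$, this gives $A_n(j)=j^n[1+O(Ne^{-n/j})]$. Applied to the first identity in \eqref{WORP}, it shows that it suffices to prove
\begin{equation}\label{GOAL}
B_n(i,j-1)\le2n^{-2}B_n(i,j).
\end{equation}
If $j\le2$, the left side vanishes because $i\ge j$. We assume from now on that $j\ge3$.

Suppose first that $i\ge j\log^2n$. A sequence in $\{1,\ldots,j-1\}^n$ with $i-1$ descents has at least $i$ maximal constant blocks, so some value $a$ occupies at least $i/j$ of them. Add $1$ to all entries larger than $a$, and to the entries of an arbitrary subset of the blocks of $a$. This produces at least $2^{i/j}$ sequences in $\{1,\ldots,j\}^n$ with the same descents. Any one of them, together with $a$, determines the original sequence. Hence $B_n(i,j-1)\le j2^{-i/j}B_n(i,j)$, which implies \eqref{GOAL}.

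Suppose now that $j\le i<j\log^2n$, and let $q=(1+n/(ij))^{-j}$. We claim that $q\le n^{-2}$. If $j\le n^{0.1}$, then $1/q\ge(n^{0.8}/\log^2n)^3$. Otherwise, $\log(1/q)\ge\frac12\min(j,n/i)\ge n^{0.04}$. This proves the claim. Next, $\binom{m+n-1}n/\binom{m+n}n=m/(m+n)$ increases with $m$. As $i\ge j$, both $b(i-1,j)$ and $b(i,j-1)$ are therefore at most $qb(i,j)$. By \eqref{SAND} and the second identity in \eqref{WORP},
$$
B_n(i,j-1)\le b(i,j-1)\le qb(i,j)\qquad\text{and}\qquad B_n(i,j)\ge(1-Nq)b(i,j).
$$
This gives \eqref{GOAL} and completes the proof. \qed

\subsection{Proof of Proposition \ref{P-FACT}}
The first formula is contained in Lemma \ref{L-ONE}. The polynomial $(1+\cdots+z^{j-1})^N$ is palindromic, so $B_n(i,j)$ is its coefficient of $z^m$, and $m\le N(j-1)/2$. For $j\ge2$, this coefficient lies between $\binom Nm$ and $\binom{n+m}m$, which gives the formula for $m\le\sqrt n$.

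For $m\ge1$, we have $u\le0$. Let $\xi$ take the value $k\in\{0,\ldots,j-1\}$ with probability $e^{uk-L_j(u)}$, and let $\varphi$ be the characteristic function of $\xi-m/N$. Then
$$
B_n(i,j)=\frac{e^{NL_j(u)-um}}{2\pi}\int_{-\pi}^\pi\varphi(v)^N\,dv.
$$
If $u\ge-1$, let $h=\min(j,\lfloor1+1/|u|\rfloor)\ge2$. The probabilities are nonincreasing and of order $1/h$ on $\{0,\ldots,h-1\}$, and $\xi/h$ has uniformly exponential tails. For $|v|\le\pi$, summation by parts gives $|\varphi(v)|\le C/(h|v|)$. Comparison with the uniform law on $\{0,\ldots,h-1\}$ gives $|\varphi(v)|\le1-c\min(1,h^2v^2)$. The proof of Lemma \ref{L-ONE} thus applies to $\xi/h$, with relative error $O(1/n)$.

If $u<-1$, each moment of $\xi$, as well as its variance, is of order $e^u$, so that $Ne^u\asymp m$. The atoms at $0$ and $1$ give $|\varphi(v)|^N\le e^{-cmv^2}$ on $[-\pi,\pi]$. The same expansion applies with $m$ as the large parameter, and the relative error is $O(1/m)$. \qed

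\section{Proofs of the results on descent words}\label{S-PW}

\subsection{Proof of Proposition \ref{P-EX2}}
We use the complete and power sum symmetric functions $\mathsf h_m$ and $\mathsf p_\lambda$. The Hall scalar product satisfies $\br{\mathsf p_\lambda,\mathsf p_\mu}=\delta_{\lambda\mu}\prod_aa^{m_a}m_a!$. For $U\subset\{1,\ldots,n-1\}$, let $\mathsf h_U$ be the product of the $\mathsf h_m$ over the sizes $m$ of the intervals obtained by cutting $\{1,\ldots,n\}$ after each element of $U$. If $S=\{i:w_i=1\}$, the ribbon Schur function of $w$ is $\mathsf r_w=\sum_{U\subset S}(-1)^{|S\setminus U|}\mathsf h_U$. Foulkes' theorem \cite{Fou}, see also \cite[Corollary 7.23.8]{EC2}, states that
$$
n!\,\dP(W_n=w,W'_n=w')=\br{\mathsf r_w,\mathsf r_{w'}}.
$$
Since $\sum_m\mathsf h_m=\exp(\sum_a\mathsf p_a/a)$, the function $\mathsf h_m$ is the sum of $(\ell!)^{-1}\prod_b\mathsf p_{\alpha_b}/\alpha_b$ over all compositions $(\alpha_1,\ldots,\alpha_\ell)$ of $m$. Therefore
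$$
\mathsf h_U=\sum_{J:J\cap U=\emptyset}q_J(U)\frac{\mathsf p_{\lambda(J)}}{\prod_b\lambda_b(J)}.
$$
Here $q_J(U)$, a product of inverse factorials, is the probability that $W_{n-|J|}$ has all its descents in $U$, when its letters are indexed by the complement of $J$. By inclusion and exclusion,
$$
\sum_{U\subset S\setminus J}(-1)^{|S\setminus U|}q_J(U)=(-1)^{|S\cap J|}p(w\setminus J)=(-1)^{|J|}p(w\setminus J)\prod_{i\in J}w_i.
$$
So the coefficient of $\mathsf p_\lambda$ in $\mathsf r_w$ is $\pm p(w)\chi_\lambda(w)/\prod_aa^{m_a}$, with a sign that depends only on $\lambda$. Taking the scalar product gives the result. \qed

\subsection{Some preliminary results}
We use the integral representation of $p(w)$ from \cite{ELR}. The monotonicity of peak and valley densities is exploited in \cite{BHR,Tar}, and Lemma \ref{L-LOC} is a quantitative relative of the asymptotic independence proved by Tarrago \cite{Tar}.

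Let $w$ have run lengths $r_1,\ldots,r_\nu$, and let $r(i)$ be the length of the run containing the letter $i$. The number $p(w)$ is the volume of the set of points of $[0,1]^n$ with descent word $w$. Integrate out the coordinates interior to the runs. Write each remaining coordinate as $y_j$ if it is a local minimum, and as $1-y_j$ if it is a local maximum. Then
\begin{equation}\label{INT}
p(w)=\int_{[0,1]^{\nu+1}}\prod_{j=1}^\nu k_{r_j}(y_{j-1},y_j)\,dy,\qquad
k_r(x,y)=\frac{(1-x-y)^{r-1}}{(r-1)!}\rI_{\{x+y<1\}}.
\end{equation}
For functions $\phi,\psi$ on $[0,1]$, put
$$
[\phi,\psi]_r=\iint k_r(x,y)\phi(x)\psi(y)\,dx\,dy\quad(r\ge1),\qquad[\phi,\psi]_0=\int_0^1\phi(x)\psi(1-x)\,dx.
$$
Integrating the kernels to the left and to the right of run $j$ gives nonincreasing functions $\phi_j(y_{j-1})$ and $\psi_j(y_j)$. For any letter $i$ of that run,
$$
p(w)=[\phi_j,\psi_j]_{r_j}\qquad\text{and}\qquad p(w\setminus\{i\})=[\phi_j,\psi_j]_{r_j-1}.
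$$
The second formula also holds for $r_j=1$, where it identifies two consecutive coordinates.

\begin{lem}\label{L-DEL}
If $\phi,\psi$ are nonnegative and nonincreasing, then $[\phi,\psi]_{r-1}\le(r+1)[\phi,\psi]_r$ for $r\ge1$. In particular, $\rho_i(w)\le r(i)+1$. More generally, if all runs have length at most $R$ and $J_0=\{i\in J:i-1\notin J\}$, then
\begin{equation}\label{DEL}
\rho_J(w)\le(R+2)^{|J\setminus J_0|}\prod_{i\in J_0}(r(i)+1).
\end{equation}
\end{lem}

\begin{proof}
The function $\gamma(u)=\int_0^1\phi(uv)\psi(u(1-v))\,dv$ is nonincreasing. A change of variables gives $(r+1)!\,[\phi,\psi]_r=\dE[\gamma(\beta_r)]$, where $\beta_r$ has the Beta$(2,r)$ distribution and $\beta_0=1$. As $\beta_r$ decreases stochastically with $r$, the first claim follows.

For \eqref{DEL}, we delete the letters one at a time. Each deletion multiplies $p$ by at most one plus the current length of the run; we call this its cost.

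First, delete all letters of $J$ except the last letter of each run that is entirely contained in $J$. No runs merge, so the letter $i$ costs at most $r(i)+1$. The surviving letters of $J$ are now runs of length $1$.

Next, as long as two of them are adjacent, delete the left one, at cost $2$, and then the right one. The latter is not in $J_0$, and at that moment its run has length at most $R+1$, so it costs at most $R+2$. After these two deletions, all other runs are as they were before.

Finally, no two surviving letters of $J$ are adjacent. Each remains a run of length $1$ until it is deleted, and costs at most $2$.
\end{proof}

\begin{lem}\label{L-LOC}
Let $\kappa=\sqrt3/2$, and let the letter $i$ belong to run $j$ of $w$. Suppose that $\widetilde w$ is obtained by replacing the part of $w$ to the left of run $j-d$ by a word of any length, in such a way that run $j-d$ remains a run. Then, keeping the name $i$ for that letter,
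$$
|\rho_i(w)-\rho_i(\widetilde w)|\le C(r_j+1)\kappa^d.
$$
The same holds with left and right exchanged.
\end{lem}

\begin{proof}
We may assume that $d\ge1$. Under the probability density proportional to the integrand of \eqref{INT}, the sequence $(y_l)$ is a Markov chain. Given $y_{l-1}=x$, the density of $y_l$ is proportional to $k_{r_l}(x,y)\psi_l(y)$. For $l\ge j-d$, these transitions are the same for $w$ and $\widetilde w$. For both words, $\rho_i=\dE[h(y_{j-2})]$ with the same function
$$
h(x)=\frac{[k_{r_{j-1}}(x,\cdot),\psi_j]_{r_j-1}}{[k_{r_{j-1}}(x,\cdot),\psi_j]_{r_j}},
$$
and $0\le h\le r_j+1$ by Lemma \ref{L-DEL}. It is thus enough to show that two steps of the chain contract total variation by a factor $3/4$.

Each transition density is nonincreasing, so the first step lands in $[0,1/2]$ with probability at least $1/2$. For the second step, let $q(v)=(1-v)^{r_l-1}\rI_{\{v<1\}}$. The function $k_{r_l}(x,\cdot)$ is proportional to $q(y/(1-x))$, which lies between $q(2y)$ and $q(y)$ when $x\le1/2$. For such $x$, the transition density is at least $q(2y)\psi_l(y)/\int_0^1q\psi_l$. This function does not depend on $x$, and its integral is at least $1/2$ because $\psi_l$ is nonincreasing. Hence the two-step transitions have a common minorant of mass $1/4$. The last assertion follows from the symmetry of \eqref{INT}.
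\end{proof}

\subsection{Proof of Theorem \ref{T-WORD}}
Let $V_j=r_j(r_j+1)$ and $V=\sum_jV_j=\sum_i(r(i)+1)$. We have $V\le2Kn$, so Lemma \ref{L-DEL} gives $|\theta(w)|\le2K$. We now estimate the terms of Proposition \ref{P-EX2}.

A set $J$ with $\lambda(J)=\lambda$ consists of $m_a$ maximal intervals of length $a-1$ for each $a\ge2$. Summing \eqref{DEL} over their first elements, and using $(n-q)!/n!\le(e/n)^q$, we obtain
$$
|\chi_\lambda(w)|\le\prod_{a\ge2}\frac{(2Kn(R+2)^{a-2})^{m_a}}{m_a!},\qquad
\omega_\lambda\le\prod_{a\ge2}m_a!\Bigl(\frac en\Bigr)^{am_a}.
$$
Hence
$$
\omega_\lambda|\chi_\lambda(w)\chi_\lambda(w')|\le\prod_{a\ge2}\frac{u_a^{m_a}}{m_a!}
\qquad\text{where}\qquad u_a=4e^2K^2\Bigl(\frac{e(R+2)^2}n\Bigr)^{a-2}.
$$
Since $e(R+2)^2/n\le1/4$, the partitions with a part at least $3$ contribute at most
$$
e^{u_2}\Bigl(\exp\Bigl(\sum_{a\ge3}u_a\Bigr)-1\Bigr)=O_K(R^2/n).
$$

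It remains to treat $\lambda=2^k1^{n-2k}$, for which $J$ has $k$ elements, no two of them consecutive. Consider a $k$-tuple of letters $(i_1,\ldots,i_k)$ with $k\ge2$, lying in the runs $j_1,\ldots,j_k$, and let $d=\min_{a\ne b}|j_a-j_b|$. Suppose that $d\ge3$, and delete these letters from left to right. A deletion in run $j$ affects at most the runs $j-1$, $j$ and $j+1$. Thus $\rho_J(w)$ is a product of $k$ factors which, by Lemmas \ref{L-DEL} and \ref{L-LOC}, are at most $r(i_a)+1$ and within $C(r(i_a)+1)\kappa^d$ of $\rho_{i_a}(w)$. Therefore
$$
\Bigl|\rho_J(w)-\prod_a\rho_{i_a}(w)\Bigr|\le Ck\kappa^d\prod_a(r(i_a)+1).
$$
If $d\le2$, this bound still holds for $\prod_a\rho_{i_a}(w)$ alone. By \eqref{DEL}, it also holds for $\rho_J(w)$ whenever the letters are distinct and no two are consecutive. Summing over all tuples and using $\kappa^d\le\sum_{a<b}\kappa^{|j_a-j_b|}$, we get
$$
\bigl|k!\chi_\lambda(w)-(n\theta(w))^k\bigr|\le Ck^3V^{k-2}\sum_{j,j'}V_jV_{j'}\kappa^{|j-j'|}\le Ck^3R^2V^{k-1}.
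$$
The left side vanishes for $k\le1$. Finally,
$$
\omega_\lambda\chi_\lambda(w)\chi_\lambda(w')=\frac{\alpha_k}{2^kk!}\cdot\frac{k!\chi_\lambda(w)}{n^k}\cdot\frac{k!\chi_\lambda(w')}{n^k},
\qquad\alpha_k=\frac{n^{2k}(n-2k)!}{n!},
$$
and $0\le\alpha_k-1\le2k^2e^{2k}/n$. This term thus differs from $(\theta(w)\theta(w')/2)^k/k!$ by at most $C_K^kR^2/(k!\,n)$. Summing over $k\le n/2$ gives $\Delta_n(w,w')=e^{\theta(w)\theta(w')/2}+O_K(R^2/n)$. The error is also a relative one, since $\theta$ is bounded. \qed

\section{Proofs of the large deviation results}\label{S-PLD}

\subsection{Some preliminary results}
Fix $f$ and $0<\eps<1/10$, on which constants may now depend, and let $f_i=f(i/n)$. We realize $W_n$ as the descent word of independent uniform variables $X_1,\ldots,X_n$ on $[0,1]$. Let $\dQ_f$ be the probability with density $e^{H_f(W_n)}/Z_n(f)$, and let $\dE_f$ be its expectation. Under $\dQ_f$, the sequence $(X_i)$ is a Markov chain whose marginal and transition densities lie between $\delta=e^{-2\|f\|_\infty}$ and $1/\delta$.

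\begin{lem}\label{L-MEAN}
We have $\dE_f[\rho_J(W_n)]\le C^{|J|}$ and $\dE_f[\theta(W_n)]=\bar f+O(1/n)$.
\end{lem}

\begin{proof}
Let $\cK_i\phi(y)=\int_0^y\phi+e^{f_i}\int_y^1\phi$, so that $Z_n(f)=\int_0^1\cK_{n-1}\cdots\cK_11$. Let $Z^J$ be the same expression with the operators $\cK_i$, $i\in J$, omitted. Summing first over the letters to be deleted gives
$$
\dE_f[\rho_J]=\frac{Z^J}{Z_n(f)}\prod_{i\in J}(1+e^{f_i}),\qquad
\dE_f[w_i\rho_i]=(e^{f_i}-1)\frac{Z^{\{i\}}}{Z_n(f)}.
$$
If $\phi$ is $1$ or the image of a positive function by one of the operators, then $\sup\phi\le e^{\|f\|_\infty}\inf\phi$, whence $\cK_i\phi\ge\delta\phi$. So $Z^J\le\delta^{-|J|}Z_n(f)$, which proves the first claim.

The function $e_i(x)=e^{-f_ix}$ satisfies $\cK_ie_i=e^{L(f_i)}e_i$. Let $\phi_i=\cK_{i-1}\cdots\cK_11$, and let $\eta_i$ be the oscillation of $\log(\phi_i/e_i)$ on $[0,1]$. By Birkhoff's theorem \cite{Bir}, a positive kernel whose values differ by a factor at most $e^M$ contracts the oscillation of the logarithm of a ratio by a factor $\tanh(M/2)$. Hence
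$$
\eta_{i+1}\le\tanh(\|f\|_\infty/2)\,\eta_i+|f_{i+1}-f_i|,
$$
and $\sum_i\eta_i=O(1)$. The function $\cK_i\phi_i/\phi_i$ lies between $e^{L(f_i)-\eta_i}$ and $e^{L(f_i)+\eta_i}$, and therefore so does $Z_n(f)/Z^{\{i\}}$. Thus $\dE_f[w_i\rho_i]=f_i+O(\eta_i)$, and we sum over $i$.
\end{proof}

\begin{lem}\label{L-GOOD}
Let $\mathcal G_f$ be the set of words whose runs have length at most $n^\eps$, whose squared run lengths sum to at most $Kn$, and such that $|\theta(w)-\bar f|\le2n^{-1/2+5\eps}$. If $K$ is a large enough constant, then $\dQ_f(W_n\notin\mathcal G_f)\le Ce^{-n^\eps}$.
\end{lem}

\begin{proof}
The bound on the densities gives $\dQ_f(r(i)\ge m)\le C^m/m!$. Hence $\dE_f[r(i)]\le C$. With $\ell=\lfloor n^\eps\rfloor$, it also shows that a run longer than $\ell$ occurs with probability at most $Ce^{-n^\eps}$.

Let $\widetilde\rho_i$ and $\widetilde r(i)$ be the values of $\rho_i$ and $r(i)$ computed in the subword of letters at distance at most $\ell^2$ from $i$. If no run is longer than $\ell$, then $\widetilde r(i)=r(i)$, and $|\widetilde\rho_i-\rho_i|\le C\ell\kappa^\ell$ by Lemma \ref{L-LOC} applied on each side. In all cases, $\widetilde\rho_i$ and $\widetilde r(i)$ are at most $2\ell^2+2$, and $\rho_i\le n$. Consequently, the sums
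$$
\sum_iw_i\widetilde\rho_i\qquad\text{and}\qquad\sum_i\widetilde r(i)
$$
have means $n\bar f+O(1)$ and $O(n)$ respectively, and they change by at most $C\ell^4$ when a single $X_i$ is modified.

Two copies of the chain can be coupled so that they merge with probability at least $\delta$ at each step. The Doob martingales of the two sums therefore have increments at most $C\ell^4/\delta$. By Azuma's inequality, a deviation of $n^{1/2+5\eps}$ from the mean has probability at most $2\exp(-cn^{2\eps})$. Since $\sum_ir(i)=\sum_jr_j^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T-TRANS}}
Let $\mathcal G=\mathcal G_f\times\mathcal G_g$. By Theorem \ref{T-WORD}, uniformly on $\mathcal G$,
\begin{equation}\label{ONG}
\Delta_n(w,w')=e^{\bar f\bar g/2}\bigl[1+O(n^{-1/2+5\eps})\bigr].
\end{equation}
We next bound the contribution of the complement. If $\lambda$ has $n-k$ parts, there are $(n-k)!/\prod_am_a!$ sets $J$ with $\lambda(J)=\lambda$. Counting permutations by cycle type gives
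$$
\sum_{\lambda\text{ with }n-k\text{ parts}}\omega_\lambda\Bigl(\frac{(n-k)!}{\prod_am_a!}\Bigr)^2=c_{n,k}\le\frac1{k!}.
$$
Proposition \ref{P-EX2} thus yields
$$
\frac{\dE\bigl[e^{H_f(W_n)+H_g(W'_n)};W_n\notin\mathcal G_f\bigr]}{Z_n(f)Z_n(g)}
\le\sum_k\frac1{k!}\max_{|J|=k}\dE_f[\rho_J;W_n\notin\mathcal G_f]\max_{|J|=k}\dE_g[\rho_J].
$$
For $k>n^{\eps/2}$, Lemma \ref{L-MEAN} bounds the summand by $C^k/k!$. For $k\le n^{\eps/2}$, we use Lemma \ref{L-GOOD} and the bound $\rho_J\le n^k$, which follows from Lemma \ref{L-DEL}; the summand is then at most $C(Cn)^ke^{-n^\eps}$. Exchanging the roles of $f$ and $g$, we conclude that
\begin{equation}\label{OFFG}
\dE\bigl[e^{H_f(W_n)+H_g(W'_n)};(W_n,W'_n)\notin\mathcal G\bigr]\le Ce^{-n^{\eps/2}}Z_n(f)Z_n(g).
\end{equation}
By Lemma \ref{L-GOOD}, \eqref{OFFG} also holds for two independent copies of $W_n$. Together with \eqref{ONG}, this proves \eqref{LAPL}, since $\eps$ is arbitrary.

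Under the joint law as well as under the product law, \eqref{OFFG} and \eqref{ADAPT} bound the probability of $(E_n\times E'_n)\setminus\mathcal G$ by
$$
Ce^{-n^{\eps/2}}Z_n(f)Z_n(g)\exp\Bigl(-\min_{E_n}H_f-\min_{E'_n}H_g\Bigr)\le Cn^{C}e^{-n^{\eps/2}}\dP(W_n\in E_n)\dP(W'_n\in E'_n).
$$
Summing \eqref{ONG} over $(E_n\times E'_n)\cap\mathcal G$ then gives \eqref{TRANS}. Finally, for $f=g=0$, Theorem \ref{T-WORD} gives $\Delta_n=1+O(n^{-1+10\eps})$ on $\mathcal G$. With \eqref{OFFG}, this proves the total variation bound. \qed

\subsection{Proof of Corollary \ref{C-QUAD}}
We use Stanley's coupling \cite{StaEul}. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$, and let $X_i$ be the fractional part of $U_1+\cdots+U_i$. The $X_i$ are independent and uniform, and $\rI_{\{X_i>X_{i+1}\}}=U_{i+1}+X_i-X_{i+1}$. Summation by parts gives
\begin{equation}\label{COUP}
(D_n,M_n/n)=Y_n+O(1)\qquad\text{where}\qquad Y_n=\sum_{i=1}^{n-1}U_{i+1}\,(1,i/n),
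\end{equation}
with a deterministic bound on the remainder. For $f(u)=a+bu$, we have $H_f(W_n)=aD_n+bM_n/n$ and $\bar f=a+b/2$. Therefore
$$
\log Z_n(f)=\sum_iL(f_i)+O(1)=n\Lambda(a,b)+O(1).
$$
By \eqref{LAPL}, the normalized cumulant generating function of the quadruplet converges to $\Lambda(a,b)+\Lambda(a',b')$. This function is finite and differentiable on $\dR^4$, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the LDP.

For the sharp estimate, it suffices by \eqref{TRANS} to check that $E$ is adapted to $f$; the argument for $E'$ is the same. On $E$, we have $H_f\ge ax_n+bu_n$. By \eqref{COUP}, there is a unit square $Q_n$ at bounded distance from $(x_n,u_n)$ such that $\{Y_n\in Q_n\}\subset E$.

Give $U_{i+1}$ the tilted density $e^{f_iu-L(f_i)}$. Then $Y_n$ is log-concave, its mean is $(x_n,u_n)+O(1)$, and both eigenvalues of its covariance matrix are of order $n$. A centered log-concave density on $\dR^2$ with identity covariance is bounded below by a positive absolute constant on the disc of radius $1/9$ about the origin \cite[Theorem 5.14]{LV}. The tilted probability of $\{Y_n\in Q_n\}$ is thus at least $c/n$. Undoing the tilt, we obtain
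$$
\dP(E)\ge\frac cn\exp\Bigl(\sum_iL(f_i)-ax_n-bu_n\Bigr)\ge\frac{c'}nZ_n(f)\exp\Bigl(-\min_EH_f\Bigr),
$$
which implies \eqref{ADAPT}. \qed

\end{document}
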